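\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\pure}[1]{\mathcal{P}_{#1}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[The infimum of entropies of pure mixing maps]
{The infimum of entropies of pure mixing maps on an arbitrary graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37B40; Secondary: 37E25}

\begin{abstract}
For every topological graph $G$ we determine the infimum of the entropies of
maps of $G$ that are mixing but not exact. It is the logarithm of the least
number in an explicit finite list of spectral radii. If $G$ has $e$ endpoints
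and first Betti number $\beta$, the infimum is at least
$(\log 3)/\max\{e,2\beta\}$. This bound is optimal for all $e$ and $\beta$,
and it is the exact value whenever $e\ge2\beta\ge2$. For the theta graph the
infimum is the logarithm of the positive root of $x^4=2x+1$, which disproves a
conjecture of Hara\'nczyk, Kwietniak and Oprocha.
\end{abstract}

\maketitle

\section{Introduction}

In dimension one, strong recurrence often forces positive entropy, and one may
ask how little entropy is enough. For transitive maps of trees this was
studied in \cite{ABLM,Baldwin,Ye}. On a graph containing a circle there is no
positive lower bound, even for exact maps \cite{ARR}. A positive bound
reappears for \emph{pure mixing} maps, those that are mixing but not exact.
This was shown in \cite{HK} for the interval and the circle, and by
Hara\'nczyk, Kwietniak and Oprocha \cite{HKO} for all graphs. The latter paper
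leaves the following problem open.

\begin{problem}
Let $\pure{G}$ be the family of pure mixing maps of a graph $G$. Express
$\inf h(\pure{G})=\inf\{h(f):f\in\pure{G}\}$ in terms of the combinatorial
structure of $G$.
\end{problem}

Let $e$ be the number of endpoints of $G$ and $\beta$ its first Betti number.
The main theorem of \cite{HKO} is the bound
$\inf h(\pure{G})\ge(\log3)/\Lambda(G)$, where $\Lambda(G)=e+2\beta+1$; its
proof allows the denominator $e+2\beta$. That paper also computes the infimum
for stars, full binary trees, the sigma graph, the figure eight and the
dumbbell, and conjectures the value $(\log3)/3$ for the theta graph. We know
of no later improvement for graphs. For the Gehman dendrite, see \cite{KOT}.

We solve the Problem for every graph. Our main result
(Theorem~\ref{thm:main}) is the formula
\[
\inf h(\pure{G})=\min_{(\Gamma,\sigma)}\
\log\max\bigl\{3^{1/m},\,\rho(\Gamma,\sigma)\bigr\}.
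\]
The minimum is over the finitely many ways of cutting $G$ open to a graph
$\Gamma$ and choosing a compatible cyclic permutation $\sigma$ of $m$
endpoints of $\Gamma$. The number $\rho(\Gamma,\sigma)$ is $1$ if $\Gamma$
contains a circle. If $\Gamma$ is a tree, it is the least spectral radius in
an explicit finite family of $0$--$1$ matrices. So the infimum is the
logarithm of an algebraic integer and can be found by a finite search.

In particular (Theorem~\ref{thm:bounds}), every graph with a circle, other
than the circle itself, satisfies
\[
\frac{\log3}{\max\{e,2\beta\}}\le\inf h(\pure{G})\le
\frac{\log3}{\max\{e,2\beta-2\}}.
\]
The lower bound holds for all graphs and is the best possible for each pair
$(e,\beta)$.

We do not obtain a closed expression valid for all graphs, and the infimum
need not have the form $(\log3)/m$. Let $\lambda_n$ be the positive root of
$x^n=2x+1$. For the theta graph the infimum is $\log\lambda_4$, where
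$\lambda_4\approx1.3953$, while the conjectured value is the logarithm of
$3^{1/3}\approx1.4422$ (Theorem~\ref{thm:theta}). The value $\log\lambda_p$
occurs for every prime $p\ge5$ (Theorem~\ref{thm:prime}).

\subsection{The method and its sources}
We use two theorems of \cite{HKO}, recalled in Theorem~\ref{thm:HKO}. The new
ingredients are a marking rule which detects the Markov maps that can be made
pure mixing at no cost beyond $(\log 3)/m$, and a bound on the size of the
Markov maps that have to be examined.

Several of the techniques have earlier sources. The chain of $3$-horseshoes
near an endpoint comes from \cite{HK,HKO}. Perturbations with a small entropy
cost appear in \cite{Baldwin}, the use of a circle to lower entropy in
\cite{ARR}, and the collapsing of subcontinua to obtain a transitive factor in
\cite{Blokh}. Lemma~\ref{lem:round} combines lap counting as in \cite{MS} with
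an idea familiar from the valence-two homotopy of \cite{BH} and from
optimizing the spectral radius over product families of matrices \cite{BN}.
The numbers $\lambda_n$, and the periodic orbit in Lemma~\ref{lem:Q}, come
from the work on tree cycles of least positive entropy \cite{AJM,JMR}.

\section{Basic definitions and notation}

\subsection{Topological graphs}
A \emph{graph} is a continuum homeomorphic to a finite one-dimensional
complex, and a \emph{tree} is a graph without circles. The \emph{vertices} are
the points of valence different from $2$. They are the \emph{endpoints}
(valence $1$) and the \emph{branching points}. The \emph{edges} are the
closures of the components of the complement of the set of vertices.
Throughout, $e$ and $\beta$ denote the number of endpoints and the first Betti
number of $G$. In a tree, $[x,y]$ is the arc from $x$ to $y$, and the
\emph{hull} of a set is the least connected set containing it.

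\subsection{Topological dynamics}
All maps between graphs are continuous. A map $f\colon G\to G$ is
\emph{mixing} if, for all nonempty open sets $U$ and $U'$, the set $f^n(U)$
meets $U'$ for all large $n$. It is \emph{exact} if every nonempty open set is
mapped onto $G$ by some iterate.

We use standard properties of the entropy $h(f)$; see \cite{ALM}. Entropy does
not increase under factor maps, and it is preserved by factor maps whose
fibres have bounded cardinality. A map that is $\lambda$-Lipschitz for a
length metric of finite total length, where $\lambda\ge1$, has entropy at most
$\log\lambda$.

\begin{theorem}[{\cite[Theorems 6.1 and 7.2]{HKO}}]\label{thm:HKO}\leavevmode
\begin{enumerate}
\item Let $f\in\pure{G}$. There are a graph $G'$, a mixing map $g'$ of $G'$, a
continuous surjection $\pi'\colon G'\to G$ with $\pi' g'=f\pi'$, and a
nonempty set $\mathcal I$ of endpoints of $G'$, such that
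$(g')^{-1}(\mathcal I)=\mathcal I$ and $\pi'$ is one-to-one on
$G'\setminus\mathcal I$.
\item If $g$ is a transitive graph map and $o$ is an endpoint with
$g^{-1}(o)=\{o\}$, then $h(g)>\log3$ and $o$ is an accumulation point of fixed
points of $g$.
\end{enumerate}
\end{theorem}

For trees, the entropy bound in (2) goes back to \cite{ABLM,Baldwin}.

\subsection{Markov models}
Let $\Gamma$ be a graph, let $O=\{o_j:j\in\Z/m\}$ be a set of $m\ge1$
endpoints of $\Gamma$, and let $\sigma(o_j)=o_{j+1}$. A \emph{$\sigma$-map} is
a mixing map $g$ of $\Gamma$ with $g|_O=\sigma$ and $g^{-1}(O)=O$.

A \emph{model} for $(\Gamma,\sigma)$ consists of the following data.
\begin{itemize}
\item A finite set $P\subset\Gamma$ containing all vertices, such that the
closures of the components of $\Gamma\setminus P$ are arcs. These arcs are the
\emph{basic intervals}.
\item A function $\phi\colon P\to P$ extending $\sigma$.
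\item For each basic interval $I=[a,b]$, a possibly empty path $\phi(I)$ from
$\phi(a)$ to $\phi(b)$, made of basic intervals. Reversing $I$ reverses the
path.
\end{itemize}
On a tree we always take $\phi(I)=[\phi(a),\phi(b)]$, so a model is just a
pair $(P,\phi)$. Let $A(I,J)$ be the number of times $\phi(I)$ runs through
$J$, and let $\rho(\phi)$ be the spectral radius of the matrix $A$. If
$\lambda>\rho(\phi)$, the vector $\ell=\sum_{n\ge0}\lambda^{-n}A^n\mathbf1$
satisfies
\begin{equation}\label{eq:length}
\ell(I)\ge1\qquad\text{and}\qquad
\sum_JA(I,J)\ell(J)+\lambda=\lambda\ell(I).
\end{equation}

\begin{definition}
The \emph{marked} points of a model are those obtained by repeated use of the
following rules.
\begin{description}
\item[(M0)] The points of $O$ are marked.
\item[(M1)] If $x\in P$ and $\phi(x)$ is marked, then $x$ is marked.
\item[(M2)] Let $I_i=[x_i,x_i']$, $i\in\Z/c$, be oriented basic intervals such
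that each path $\phi(I_i)$ begins with $I_{i+1}$. In particular,
$\phi(x_i)=x_{i+1}$. If all $x_i'$ are marked, then all $x_i$ are marked.
\end{description}
The model is \emph{admissible} if every edge of $\Gamma$ contains a marked
point.
\end{definition}

Informally, near a marked point a small perturbation can create orbits that
leave $\Gamma$ through $O$.

\begin{definition}
If $\Gamma$ contains a circle, put $\rho(\Gamma,\sigma)=1$. If $\Gamma$ is a
tree with $\nu$ vertices, put
\[
\rho(\Gamma,\sigma)=\min\{\rho(\phi):(P,\phi)\text{ is admissible and }
|P|\le12\,(2\nu)!\}.
\]
\end{definition}

Up to homeomorphism there are finitely many such models. At least one exists:
let $P$ be the set of vertices and send $P\setminus O$ to $o_0$.

\section{Cutting a graph at inaccessible points}

Let $D\subset G$ be a nonempty finite set of points of the same valence $d$,
such that $G\setminus D$ is connected. Replace each point of $D$ by $d$
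endpoints, one for each of its sides. This gives a graph $\Gamma$, a gluing
map $\pi\colon\Gamma\to G$, and a set $O=\pi^{-1}(D)$ of $m=d|D|$ endpoints.
If $d=1$, then $\Gamma=G$.

\begin{definition}
A \emph{cut} of $G$ is a pair $(\Gamma,\sigma)$, where $\Gamma$ is as above
and $\sigma$ is a cyclic permutation of $O$ that maps fibres of $\pi$ to
fibres of $\pi$.
\end{definition}

Such a $\sigma$ always exists: label $O$ by $\Z/m$ so that the fibres are the
residue classes modulo $|D|$. Up to homeomorphism, $G$ has finitely many cuts.
We have $m\le e$ if $d=1$, and $m\le2(d-1)|D|\le2\beta$ if $d\ge2$. Hence
\begin{equation}\label{eq:m}
m\le\max\{e,2\beta\}.
\end{equation}

\begin{lemma}\label{lem:glue}
If $(\Gamma,\sigma)$ is a cut of $G$, then every $\sigma$-map induces a pure
mixing map of $G$ with the same entropy.
\end{lemma}
\begin{proof}
A $\sigma$-map respects the fibres of $\pi$, so it has a mixing factor $f$ on
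$G$ with the same entropy. Since $f^{-1}(D)=D$, no iterate maps
$G\setminus D$ onto $G$.
\end{proof}

\begin{proposition}\label{prop:cut}
For $f\in\pure{G}$ at least one of the following holds.
\begin{enumerate}
\item $\beta\ge1$ and $h(f)>(\log3)/\beta$.
\item There are a cut $(\Gamma,\sigma)$ of $G$ and a $\sigma$-map $g$ with
$h(f)=h(g)>(\log3)/m$.
\end{enumerate}
\end{proposition}
\begin{proof}
Apply Theorem~\ref{thm:HKO}(1). The map $g'$ is onto, so it permutes
$\mathcal I$. Let $O\subset\mathcal I$ be one cycle and $m$ its length. Then
$(g')^{-1}(O)=O$, and Theorem~\ref{thm:HKO}(2), applied to $(g')^m$, gives
$h(f)=h(g')>(\log3)/m$. The set $D=\pi'(O)$ is a periodic orbit of $f$.

Suppose that $\pi'(x)\in D$ for some $x\notin O$. The orbit of $x$ avoids $O$
and projects onto $D$, so every fibre over $D$ contains a point outside $O$.
As $G$ arises from the connected graph $G'$ by identifying finitely many
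points,
\[
\beta\ge\sum_{y\in D}\bigl(|(\pi')^{-1}(y)|-1\bigr)\ge m,
\]
and (1) holds.

Otherwise $(\pi')^{-1}(D)=O$. The fibres over $D$ are permuted cyclically, so
they have a common size $d$, which is the valence of the points of $D$. The
set $G\setminus D=\pi'(G'\setminus O)$ is connected. Thus $D$ and
$\sigma=g'|_O$ define a cut $(\Gamma,\sigma)$. The graph $\Gamma$ is obtained
from $G'$ by making the identifications of $\pi'$ outside $O$ only. Since
$G'\setminus O$ is invariant, $g'$ descends to a $\sigma$-map of $\Gamma$, and
(2) holds.
\end{proof}

\section{From Markov models to pure mixing maps}

\begin{theorem}\label{thm:realize}
Suppose that $(\Gamma,\sigma)$ has an admissible model $(P,\phi)$, and let
$\lambda>\max\{3^{1/m},\rho(\phi)\}$. Then there is a $\sigma$-map with
entropy at most $\log\lambda$.
\end{theorem}
\begin{proof}
Give the basic intervals the lengths \eqref{eq:length}. For $0\le j<m$ attach
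at $o_j$ an arc $L_j$ of length $R\lambda^j$, where $R\ge1$ is chosen below.
The resulting graph $\Gamma^+$ is homeomorphic to $\Gamma$. We define a
$\lambda$-Lipschitz map $g$ of $\Gamma^+$ and then pass to a factor.

\smallskip\noindent\emph{Step 1. The map on $\Gamma$.}
Fix a sequence of applications of the rules that marks all the marked points,
each application marking something new. At every stage the marked set is
$\phi$-invariant. Hence, in an application of (M2), the whole periodic orbit
$\{x_i\}$ is new. We then call $x_i$ the \emph{anchor} of $I_i$. An anchor is
marked later than the other end of its interval, so a basic interval has at
most one anchor.

For each marked $y$ choose an arc $\tau_y$ of length $1/4$ starting at $y$.
Take it in $L_j$ if $y=o_j$, in an interval anchored at $y$ if there is one,
and in any basic interval otherwise.

Let $I=[a,b]$ be a basic interval, oriented so that $b$ is not its anchor.
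Define $g|_I$ as the following walk, in which all motion has speed $\lambda$:
\begin{itemize}
\item if $a$ is marked and is not the anchor of $I$, run along
$\tau_{\phi(a)}$ and back;
\item run along $\phi(I)$, and then pause;
\item if $b$ is marked, run along $\tau_{\phi(b)}$ and back.
\end{itemize}
The two excursions have total length at most $1$. By \eqref{eq:length}, the
pause can be chosen so that the walk takes time $\ell(I)$. Note that
$g|_P=\phi$.

\smallskip\noindent\emph{Step 2. The map on the arcs $L_j$.}
Parametrize each $L_j$ linearly by $[0,1]$, with $o_j$ at $0$. Put
$a_k=1-2^{-k}$ and call $B_k=[a_k,a_{k+1}]$, $k\ge0$, the \emph{blocks}. Fix
$0<\delta<1/2$ with $3+4\delta\le\lambda^m$. Define
$F\colon[0,1]\to[-\delta/2,1]$ by $F(1)=1$ and by letting $F|_{B_k}$ have
three linear laps, of slopes $\pm(3+4\delta)$, through the values
\[
a_k,\qquad a_{k+1}+\delta|B_k|,\qquad a_k-\delta|B_k|,\qquad a_{k+1}.
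\]
Choose $R$ so large that there is a $1$-Lipschitz map $\omega$ of
$[-\delta R/2,0]$ onto $\Gamma\cup\bigcup_j\tau_{o_j}$ with $\omega(0)=o_0$.

For $j<m-1$ let $g$ send $t\in L_j$ to $t\in L_{j+1}$. Let it send
$t\in L_{m-1}$ to $F(t)\in L_0$ if $F(t)\ge0$, and to $\omega(RF(t))$
otherwise. Then $g$ is continuous and $\lambda$-Lipschitz, so
$h(g)\le\log\lambda$. The set $O^+$ of far ends of the $L_j$ is a cycle, and
$g^{-1}(O^+)=O^+$.

\smallskip\noindent\emph{Step 3. Escaping points.}
Call a point \emph{escaping} if its orbit is not contained in $\Gamma$. We
claim that, for each marked $x$, escaping points accumulate at $x$ within
$\tau_x$ and within every basic interval with end $x$. We use induction on the
order of marking.

If $x$ is a marked end of $I$ and is not its anchor, then $g$ maps a segment
of $I$ at $x$ homeomorphically onto $\tau_{\phi(x)}$. So the claim for $x$ and
$I$ follows from the claim for $\tau_{\phi(x)}$. This settles (M1). It also
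settles (M0), because all points of $\tau_{o_j}\setminus\{o_j\}$ escape.

In an application of (M2), the interval $I_0$ contains an escaping point,
since $x_0'$ was marked earlier. Moreover, $g$ maps an initial segment of each
$I_i$ onto $I_{i+1}$ by a similarity of ratio $\lambda>1$. Pulling back around
the cycle, we find escaping points accumulating at $x_i$ within $I_i$, for
every $i$. This covers the arcs $\tau_{x_i}$. The other basic intervals at
$x_i$ are covered by the previous paragraph.

\smallskip\noindent\emph{Step 4. Large continua.}
For $k\ge1$ let $K_k$ be the union of $\Gamma$ and the segments $[0,a_k]$ of
all the $L_j$. Then $g(K_k)\supset K_k$. Call a continuum $J$ \emph{large} if,
for every $k$, we have $g^n(J)\supset K_k$ for some $n$, and hence for all
large $n$. Call it \emph{small} otherwise. If an image of $J$ contains a large
continuum, then $J$ is large.

On each $L_j$ the map $g^m$ equals $F$ wherever $F\ge0$. Both ends of a block
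are fixed by $F$, and the adjacent laps expand over the whole block. Also,
$F(B_k)$ contains a neighbourhood of $B_k$ in $[0,1]$. So if $J$ is a block or
a nondegenerate initial segment of $L_j$, then for every $k$ the set
$g^{mn}(J)$ contains $[0,a_k]\subset L_j$ for all large $n$. In particular,
some image of $J$ contains the block $B_0$ of $L_{m-1}$. The next image
contains initial segments of all the $L_j$. Hence a later image contains
$[0,a_k]$ in all the $L_j$, and the one after it contains $K_k$. Thus blocks
and initial segments are large.

By admissibility and Step 3, each edge of $\Gamma$ contains an escaping point.
It also contains a point of $P$, whose orbit stays in $\Gamma$. So some image
of the edge contains an initial segment of some $L_j$. Thus every edge of
$\Gamma$ is large.

\smallskip\noindent\emph{Step 5. Collapsing small continua.}
The intersection of a continuum with $L_0$ is connected. If two intervals
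cover $B_0\cup B_1\subset L_0$, then one of them contains $B_0$ or $B_1$.
Hence the union of two intersecting small continua is small.

Let $[x]$ be the closure of the union of all small continua containing $x$. If
$[x]$ were large, there would be $n$ and small continua $J,J'\ni x$ such that
$g^n(J)$ meets $B_0$ and $g^n(J')$ meets $B_2$. Then
$g^n(J\cup J')\supset B_1$, which is impossible. So the sets $[x]$ are the
maximal small continua. They partition $\Gamma^+$, and $g([x])\subset[g(x)]$.

No class contains an edge, so collapsing the classes turns each edge into an
edge and identifies no two vertices. The points of $O^+$ are singleton
classes, since blocks accumulate at them. Thus the quotient is homeomorphic to
$\Gamma$, with $O^+$ corresponding to $O$. The induced map $\bar g$ satisfies
$\bar g|_O=\sigma$, $\bar g^{-1}(O)=O$ and $h(\bar g)\le\log\lambda$. The
preimage of any arc of the quotient is a large continuum, and
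$\bigcup_kK_k=\Gamma^+\setminus O^+$. Therefore $\bar g$ is mixing.
\end{proof}

\section{From mixing tree maps to Markov models}

Let $g$ be a map of a tree $T$, and let $P$ be a finite set containing the
vertices. A \emph{rounding} of $g$ on $P$ is a function $\phi\colon P\to P$
such that $\phi(x)=g(x)$ if $g(x)\in P$, and $\phi(x)$ is an end of the basic
interval containing $g(x)$ otherwise. The matrix $A$ and the number
$\rho(\phi)$ are defined as before.

\begin{lemma}\label{lem:round}
Some rounding $\phi$ of $g$ on $P$ satisfies $\rho(\phi)\le\exp h(g)$.
\end{lemma}
\begin{proof}
Assume that $h(g)<\infty$. We first replace $g$ by a piecewise monotone map.
On a basic interval $[a,b]$ let $u$ be $g$ followed by the nearest point
retraction onto $[g(a),g(b)]$. Order this arc from $g(a)$ to $g(b)$ and put
$\tilde g(x)=\max_{[a,x]}u$. The map $\tilde g$ is continuous, agrees with $g$
on $P$, and sends $[a,b]$ monotonically onto $[g(a),g(b)]$. It is locally
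constant on $U=\{\tilde g\ne g\}$, so $\tilde g(U)$ is countable. Hence every
nonatomic $\tilde g$-invariant measure vanishes on $U$ and is $g$-invariant,
with the same entropy. By the variational principle, $h(\tilde g)\le h(g)$.

Write $J^\circ$ for a basic interval $J$ without its ends. Let $\mathcal J_n$
be the family of nonempty sets $\bigcap_{i<n}\tilde g^{-i}(J_i^\circ)$. Its
members are disjoint open arcs, and their number $c_n$ is submultiplicative.
Let $\Delta\ge2$ bound the valences of $T$. For each $k$ there is an open
cover whose elements meet at most $\Delta$ members of $\mathcal J_k$.
Comparing with the entropy of $\tilde g^k$ on this cover gives
$\lim\frac1n\log c_n\le h(\tilde g)+(\log\Delta)/k$. Hence
$\sum_n\lambda^{-n}c_n<\infty$ for every $\lambda>\exp h(g)$.

Fix such a $\lambda$. Let $N_n(z)$ be the number of members of $\mathcal J_n$
whose image under $\tilde g^n$ contains $z$, with $N_0=1$. The function
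$y=\sum_{n\ge0}\lambda^{-n}N_n$ is finite and at least $1$. Let $Y$ be the
countable set $\bigcup_{n\ge0}\tilde g^n(P)$, and put
$y_J=\inf_{J\setminus Y}y$. If $z\notin Y$, then each basic interval $I$ with
$z\in\tilde g(I)$ contains a preimage $z_I\notin Y$ of $z$, and
$N_{n+1}(z)\ge\sum_IN_n(z_I)$. Therefore
\begin{equation}\label{eq:y}
y(z)\ge1+\lambda^{-1}\sum_{I:\,z\in\tilde g(I)}y_I.
\end{equation}

In each $J$ choose $p_J\notin Y$ with $y(p_J)<y_J+1$. If $x\in P$ and
$g(x)\in J^\circ$, round $g(x)$ to the end of $J$ on the same side of $p_J$.
For $I=[a,b]$, the point $p_J$ separates $\phi(a)$ from $\phi(b)$ if and only
if it separates $g(a)$ from $g(b)$. Thus $A(I,J)=1$ exactly when
$p_J\in\tilde g(I)$. Now \eqref{eq:y} gives $\sum_Iy_IA(I,J)\le\lambda y_J$
for all $J$, so $\rho(\phi)\le\lambda$. There are finitely many roundings, and
we let $\lambda$ decrease to $\exp h(g)$.
\end{proof}

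We have no control over the rounding given by Lemma~\ref{lem:round}. We
therefore look for a set $P$ of bounded size on which every rounding is
admissible.

\begin{theorem}\label{thm:reduce}
If $g$ is a $\sigma$-map of a tree $T$, then $\rho(T,\sigma)\le\exp h(g)$.
\end{theorem}
\begin{proof}
Let $V$ be the set of vertices, $\nu=|V|$ and $Z=V\cup g(V)$. For a finite set
$W\supset O$, call a component of $T\setminus W$ a \emph{cluster} if it
contains a vertex, and a \emph{gap} otherwise. A gap is an open arc with both
ends in $W$. Call $W$ \emph{secure} if, for every finite $P\supset V\cup W$
disjoint from the gaps and every rounding of $g$ on $P$, all points of $W$ are
marked. For such $P$ the closures of the gaps are basic intervals.

We will enlarge a secure set $W$ to a secure set $W'$ by adding points of
clusters. Every gap of $W$ is then a gap of $W'$. So, in checking that $W'$ is
secure, we may assume that the points of $W$ are marked. Once $W$ meets every
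edge, Lemma~\ref{lem:round} with $P=V\cup W$ gives an admissible model with
$\rho(\phi)\le\exp h(g)$. We must reach this point with $|P|\le12\,(2\nu)!$.

\smallskip\noindent\emph{Step 1. The initial set.}
By Theorem~\ref{thm:HKO}(2), the map $g^m$ has fixed points $q_0\ne o_0$
arbitrarily near $o_0$. Put $q_j=g^j(q_0)$. Choose $q_0$ so that the arcs
$[q_j,o_j]$ are pairwise disjoint and contain no other vertices. By (M2), the
set $W=O\cup\{q_0,\dots,q_{m-1}\}$ is secure.

\smallskip\noindent\emph{Step 2. Adding a vertex.}
Suppose that $x\in V\setminus W$ and that $g(x)$ lies in $W$ or in a gap. Then
every rounding under consideration sends $x$ into $W$, so $W\cup\{x\}$ is
secure by (M1). We make such additions whenever possible. From now on, assume
that $g$ sends every vertex outside $W$ into a cluster, and that some edge
misses $W$.

\smallskip\noindent\emph{Step 3. A shortest orbit.}
For a cluster $C$ let $S_C\subset C$ be the hull of $Z\cap C$, and put
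$S=\bigcup_CS_C$. We call the components of the sets $C\setminus S_C$
\emph{collars}. A collar is an open arc inside an edge, leading from $S$ to
$W$, and we order it in this direction. An edge contains at most two collars,
so there are at most $r=2\nu-2$ of them.

The set $S$ contains an edge. By mixing, some image of this edge meets both
components of $T\setminus\{q_0\}$, and so contains $q_0$. Let $M\ge1$ be the
least integer such that $g^M(S)$ meets $W$. Choose $y_0\in S$ with
$g^M(y_0)\in W$, and put $y_t=g^t(y_0)$.

For $t<M$, the set $S_t=S\cup g(S)\cup\dots\cup g^t(S)$ lies in the union of
the clusters and meets each cluster in a connected set. Indeed, assume this
for $t$, let $t+1<M$, and let $x$ be a vertex in a cluster $C$. The set
$g(S_t\cap C)$ is connected and misses $W$. It contains $g(x)$, which belongs
to $S_{C'}$ for some cluster $C'$. Since $S_{t+1}=S\cup g(S_t)$, the assertion
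holds for $t+1$.

By minimality of $M$, we have $y_t\notin S_{t-1}$ for $1\le t<M$. So $y_t$
lies in a collar $\kappa_t$, and the connectedness just proved gives
\begin{equation}\label{eq:mono}
1\le s<t<M\ \text{ and }\ \kappa_s=\kappa_t\quad\Longrightarrow\quad y_s<y_t.
\end{equation}

\smallskip\noindent\emph{Step 4. Shortening the orbit.}
We \emph{keep} the index $0$ and select further indices in stages. The first
stage starts at $s=1$.

If $\kappa_s,\dots,\kappa_{M-1}$ are distinct, keep $s,\dots,M-1$ and stop.
Otherwise choose $s\le t<t+c<M$ with $\kappa_t=\kappa_{t+c}$ and with $t+c$ as
small as possible. Let $t'<M-c$ be the last index at which the word
$\kappa_t\cdots\kappa_{t+c}$ begins. The collars
$\kappa_t,\dots,\kappa_{t+c-1}$ are distinct, so $t'=t$ or $t'\ge t+c$. Keep
\[
s,\dots,t+c-1\qquad\text{and}\qquad t',\dots,t'+c-1,
\]
and start the next stage at $t'+c$. That stage keeps its first index.

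No word is used in two stages, and there are fewer than $3\,r!$ possible
words. Each stage keeps at most $2r$ indices, and the last keeps at most $r$.
So the number of kept indices is at most
$1+r+2r(3\,r!-1)\le6r\cdot r!$. Let $W'$ be the union of $W$ and the points
$y_i$ with $i$ kept.

\smallskip\noindent\emph{Step 5. The set $W'$ is secure.}
Take $P$ and $\phi$ as in the definition of security for $W'$. We show that
the kept points $y_i$ are marked, by downward induction on $i$. If $i+1$ is
kept or equals $M$, then $\phi(y_i)=y_{i+1}$ and (M1) applies.

The remaining case is $i=t+c-1$, in a stage with $t'>t+c$. For $0\le j<c$ put
\[
x_j=y_{t+j},\qquad x_j'=y_{t'+j},\qquad I_j=[x_j,x_j'].
\]
The points $x_j'$ are already marked. No kept index strictly between $t+j$ and
$t'+j$ has the collar $\kappa_{t+j}$. By \eqref{eq:mono}, the open arc
$(x_j,x_j')$ is therefore a gap of $W'$, and $I_j$ is a basic interval. Again
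by \eqref{eq:mono}, the point $g(x_{c-1})=y_{t+c}$ lies in $(x_0,x_0')$. Hence
$\phi(x_{c-1})$ is $x_0'$ or $x_0$.

In the first case (M1) marks $y_i=x_{c-1}$. In the second case
$\phi(I_j)=I_{j+1}$ for $j<c-1$, and $\phi(I_{c-1})=[x_0,y_{t'+c}]$. This arc
begins with $I_0$, because $y_{t'+c}$ lies beyond $x_0'$ in the same collar.
So (M2) marks $y_i$.

\smallskip\noindent\emph{Step 6. Counting.}
Decompose $T$ into the points of $Z$ and the components of $T\setminus Z$.
There are fewer than $4\nu$ such cells, and $S$ is a union of cells. The point
$y_0\in W'$ lies in a cell that misses $W$. Hence Steps 3--5 are performed
fewer than $4\nu$ times. Step 2 adds only vertices. So the process stops with
a secure set meeting every edge, and
\[
|V\cup W|\le\nu+m+24\nu\,(2\nu-2)\,(2\nu-2)!\le12\,(2\nu)!.\qedhere
\]
\end{proof}

\section{Entropy of pure mixing graph maps}

\begin{lemma}\label{lem:simple}
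If $\Gamma$ contains a circle, or if $\Gamma$ is a star, then
$(\Gamma,\sigma)$ has an admissible model with $\rho(\phi)=1$.
\end{lemma}
\begin{proof}
For a star with centre $w$ (an arc counts as a star), let $P$ consist of $w$
and the endpoints, and send $P\setminus O$ to $w$. The basic intervals ending
in $O$ are permuted, and the others have empty paths. Rule (M2) marks $w$, and
(M1) marks the rest.

Suppose that $\Gamma$ contains a circle. Inside an edge of the circle choose
an arc $[w,w']$ and a point $x\in(w,w')$. The graph
$\Gamma_0=\Gamma\setminus(w,w')$ is connected. Let $P$ consist of $w,x,w'$,
the vertices, and a point inside each other edge that is a loop. Put
$\phi(x)=o_0$, and send all other points of $P\setminus O$ to $w$. The path of
$[w,x]$ runs through $[w,x]$ and $[x,w']$, and then along an arc in $\Gamma_0$
to $o_0$. All other paths are arcs in $\Gamma_0$, or are empty when their ends
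coincide.

The only cycles in the directed graph of $A$ are a single loop at $[w,x]$ and
the cycle of basic intervals ending in $O$. So $\rho(\phi)=1$. Rule (M1) marks
$x$, then (M2) marks $w$, and then (M1) marks all of $P$.
\end{proof}

\begin{theorem}\label{thm:main}
For every graph $G$,
\[
\inf h(\pure{G})=\min_{(\Gamma,\sigma)}\
\log\max\bigl\{3^{1/m},\,\rho(\Gamma,\sigma)\bigr\},
\]
where $(\Gamma,\sigma)$ runs over the cuts of $G$ and $m$ is the length of the
cycle $\sigma$.
\end{theorem}
\begin{proof}
Denote the right-hand side by $\eta$. Every cut has an admissible model with
$\rho(\phi)=\rho(\Gamma,\sigma)$, by definition or by Lemma~\ref{lem:simple}.
Theorem~\ref{thm:realize} and Lemma~\ref{lem:glue} then give
$\inf h(\pure{G})\le\eta$.

Before proving the converse, we note that
\begin{equation}\label{eq:upper}
\eta\le\frac{\log3}{\max\{e,2\beta-2\}}
\qquad\text{if $\beta\ge1$ and $G$ is not a circle.}
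\end{equation}
Indeed, if $e\ge1$ we may take for $D$ the set of all endpoints. If
$\beta\ge2$ we may take one point inside each of $\beta-1$ edges outside a
spanning tree. In both cases $\Gamma$ contains a circle, and $m=e$ or
$m=2\beta-2$, respectively. If $G$ is a circle, cutting at one point gives
$\eta\le(\log3)/2$ by Lemma~\ref{lem:simple}. In particular,
$\eta\le(\log3)/\beta$ whenever $\beta\ge1$.

Now let $f\in\pure{G}$ and apply Proposition~\ref{prop:cut}. In case (1) we
have $h(f)>\eta$ by the last remark. In case (2) we have $h(f)>(\log3)/m$. We
also have $\exp h(f)\ge\rho(\Gamma,\sigma)$, trivially if $\Gamma$ contains a
circle and by Theorem~\ref{thm:reduce} otherwise. So $h(f)\ge\eta$.
\end{proof}

\begin{theorem}\label{thm:bounds}
Let $G$ be a graph with $e$ endpoints and first Betti number $\beta$.
\begin{enumerate}
\item Every $f\in\pure{G}$ satisfies $h(f)>(\log3)/\max\{e,2\beta\}$.
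\item Some graph with the same $e$ and $\beta$ has infimum equal to
$(\log3)/\max\{e,2\beta\}$.
\item If $\beta\ge1$ and $G$ is not a circle, then
$\inf h(\pure{G})\le(\log3)/\max\{e,2\beta-2\}$.
\item If $e\ge2\beta\ge2$, then $\inf h(\pure{G})=(\log3)/e$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) follows from Proposition~\ref{prop:cut} and \eqref{eq:m}. Part (3) is
\eqref{eq:upper}, and (4) follows from (1) and (3). For (2), join $\beta$
circles and $e$ arcs at a common point. If $e\ge2\beta$, cut at all endpoints.
Otherwise cut each circle at one point. Then $m=\max\{e,2\beta\}$, and
$\Gamma$ is a star or contains a circle. Apply Lemma~\ref{lem:simple} and
Theorem~\ref{thm:main}.
\end{proof}

\section{Examples}

For $n\ge3$ let $\lambda_n>1$ be the positive root of $x^n=2x+1$. Since
$\lambda_n^n>3$ and $\lambda_n^{n-1}=2+1/\lambda_n<3$, we have
\begin{equation}\label{eq:between}
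3^{1/n}<\lambda_n<3^{1/(n-1)}.
\end{equation}
In the next two lemmas $O$ is the set of all $n$ endpoints of a tree, and
$E_j=[b_j,o_j]$ is the edge ending at $o_j$.

\begin{lemma}\label{lem:Q}
Let $n\ge4$, and let $Y_n$ be the tree with two branching points
$u=b_0=\dots=b_{n-3}$ and $v=b_{n-2}=b_{n-1}$. Then
$\rho(Y_n,\sigma)\le\lambda_n$.
\end{lemma}
\begin{proof}
Put $q_{n-1}=v$, and choose $q_j$ inside $E_j$ for $j\le n-2$. Let $P$ consist
of the vertices and the $q_j$, with $\phi(u)=u$ and $\phi(q_j)=q_{j+1}$. The
intervals $[q_j,o_j]$ are permuted cyclically, so (M2) marks all $q_j$. Hence
the model is admissible.

The other basic intervals are $U_j=[u,q_j]$ for $j\le n-3$, $I=[u,v]$ and
$J=[v,q_{n-2}]$. Their transitions are
\[
U_0\to\dots\to U_{n-3}\to I,J,\qquad I\to U_0,\qquad J\to U_0,I.
\]
The first-return loops at $U_0$ have lengths $n-1$, $n-1$ and $n$. So
$\rho=\rho(\phi)$ satisfies $2\rho^{1-n}+\rho^{-n}=1$, that is,
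$\rho=\lambda_n$.
\end{proof}

\begin{lemma}\label{lem:inner}
Let $T$ be a tree with at least two branching points, and let
$\lambda>\max\{1,\rho(T,\sigma)\}$. Then there are a length metric on $T$,
points $q_j\in E_j$, and a $\lambda$-Lipschitz self-map $\psi$ of their hull
$K$, with the following properties. First, $\psi(q_j)=q_{j+1}$ for all $j$.
Second, for some $k$ there is a point $x$ in the hull of $\{q_j:j\ne k-1\}$
with $\psi(x)=q_k$.
\end{lemma}
\begin{proof}
Take an admissible model with $\rho(\phi)<\lambda$, and use the lengths
\eqref{eq:length}. The piecewise linear extension of $\phi$ is
$\lambda$-Lipschitz. Call a tuple of points $q_j\in P\cap E_j$ \emph{outward}
if $\phi(q_j)\in[q_{j+1},o_{j+1}]$ for all $j$. The tuple $(o_j)$ is outward.
Choose an outward tuple with the least sum of distances from $q_j$ to $b_j$.
Let $\psi$ be the extension of $\phi$ followed by the nearest point retraction
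onto $K$. Then $\psi(q_j)=q_{j+1}$.

If $q_j=b_j$ for some $j$, take $x=q_j$ and $k=j+1$. Assume now that
$q_j\ne b_j$ for all $j$, and put $X=K\setminus\{q_0,\dots,q_{n-1}\}$. Suppose
that some $x\in P\cap X$ has $\phi(x)\notin X$. Then $\phi(x)\in[q_k,o_k]$ for
some $k$, so $\psi(x)=q_k$. We have $x\notin E_{k-1}$, since otherwise
replacing $q_{k-1}$ by $x$ would give a smaller outward tuple. So $x$ is as
required.

It remains to exclude that $P\cap X$ is $\phi$-invariant. The set $X$ contains
an edge joining two branching points, and hence a marked point. Under
invariance, the first marked points in $X$ must come from (M2), with all
$x_i\in X$ and all $x_i'\notin X$. Thus $x_i'=q_{j(i)}$ for some $j(i)$, and
$x_i$ is the neighbour of $q_{j(i)}$ in $P$ on the side of $b_{j(i)}$. The arc
$\phi(I_i)$ passes outwards through $q_{j(i+1)}$ and ends in
$[q_{j(i)+1},o_{j(i)+1}]$. So $j(i+1)=j(i)+1$. The $x_i$ therefore form a
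smaller outward tuple, a contradiction.
\end{proof}

\begin{theorem}\label{thm:theta}
For the theta graph $G_\theta$ we have
$\inf h(\pure{G_\theta})=\log\lambda_4<(\log3)/3$.
\end{theorem}
\begin{proof}
Every cut has $m\le4$. By \eqref{eq:between}, cuts with $m\le3$ contribute
more than $\log\lambda_4$ to the minimum in Theorem~\ref{thm:main}. If $m=4$,
then $D$ consists of two points inside different edges, and the fibres over
$D$ are the sets $\{o_j,o_{j+2}\}$. So $b_j\ne b_{j+2}$ for all $j$, and after
a cyclic relabelling the cut is $(Y_4,\sigma)$. By Lemma~\ref{lem:Q} and
\eqref{eq:between}, it suffices to show that $\rho(Y_4,\sigma)\ge\lambda_4$.

Let $\lambda>\max\{1,\rho(Y_4,\sigma)\}$ and apply Lemma~\ref{lem:inner}.
Relabel cyclically so that $k=0$. Write $d$ for the metric, and put
$s_j=d(q_j,q_{j+1})$ and $t_j=d(q_j,q_{j+2})$. Then
\[
s_{j+1}\le\lambda s_j,\qquad t_1\le\lambda t_0,\qquad s_0+s_2\le t_0+t_1.
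\]
The last inequality holds because $[q_0,q_2]$ and $[q_1,q_3]$ both contain
$[u,v]$. All $s_j$ are positive, since otherwise they would all vanish and we
would have $q_0=q_2$.

The point $x$ lies on at least two of the arcs $[q_0,q_1]$, $[q_1,q_2]$ and
$[q_0,q_2]$. If $x\in[q_a,q_b]$, then
\[
\lambda\,d(q_a,q_b)\ge d(q_{a+1},q_0)+d(q_0,q_{b+1}).
\]
If $x\in[q_0,q_1]$, this gives $t_0\le(\lambda-1)s_0$. Hence
\[
(\lambda^2-1)s_0\ge t_0+t_1\ge s_0+s_2\ge(1+\lambda^{-2})s_0,
\]
and $\lambda^4\ge2\lambda^2+1\ge2\lambda+1$. Otherwise $x$ lies on both of the
other arcs, so $\lambda s_1\ge t_0+s_3$ and $\lambda t_0\ge s_0+s_3$. Hence
\[
\lambda^2s_1\ge s_0+(1+\lambda)s_3\ge
\bigl(\lambda^{-1}+(1+\lambda)\lambda^{-2}\bigr)s_1,
\]
and again $\lambda^4\ge2\lambda+1$. In both cases $\lambda\ge\lambda_4$.
\end{proof}

The next theorem uses the following known fact. \emph{If a tree map has a
periodic orbit of prime period $p\ge3$, and one point of the orbit lies
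between two others, then its entropy is at least $\log\lambda_p$.} The pattern
of such an orbit is nontrivial and has no block structure, so it has positive
entropy \cite{AGLMM}. The least positive entropy of a $p$-periodic pattern is
$\log\lambda_p$, by \cite{AJM}; see also \cite[Theorem~A]{JMR}.

\begin{theorem}\label{thm:prime}
Let $T$ be a tree with a prime number $p\ge5$ of endpoints. If $T$ is not a
star, then $\inf h(\pure{T})\ge\log\lambda_p>(\log3)/p$. The first inequality
is an equality for $T=Y_p$.
\end{theorem}
\begin{proof}
In a cut of a tree, $D$ is a set of endpoints. By \eqref{eq:between}, only the
cuts with $m=p$ need to be considered. Let $\lambda>\max\{1,\rho(T,\sigma)\}$
and apply Lemma~\ref{lem:inner}. The $q_j$ are not all equal, since $T$ is not
a star. As $p$ is prime, they are distinct. Replacing $q_{k-1}$ by $x$ gives
an orbit of $\psi$ of period $p$, in which $x$ lies between two other points.
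Thus $\log\lambda\ge h(\psi)\ge\log\lambda_p$. Equality for $Y_p$ follows from
Lemma~\ref{lem:Q} and Theorem~\ref{thm:main}.
\end{proof}

Finally, the lower bound of Theorem~\ref{thm:bounds} can be the exact value
even when $G$ has neither endpoints nor loops.

\begin{example}
For the complete graph $K_4$, on the vertices $1,2,3,4$, the infimum is
$(\log3)/6$. Cut the edges $24$, $14$ and $13$. Label the new endpoints so
that $o_0,\dots,o_5$ are attached at $2,4,1,4,1,3$, respectively, and the
fibres are the sets $\{o_j,o_{j+3}\}$. Put $q_0=2$ and $q_5=3$, and choose the
other $q_j$ inside the edges $E_j$. Let $\phi$ exchange $1$ and $4$ and send
$q_j$ to $q_{j+1}$.

The interval $[2,3]$ covers itself once. The other twelve basic intervals form
two cycles of length six. So $\rho(\phi)=1$. All $q_j$ are marked by (M2), so
the model is admissible, and Theorems~\ref{thm:main} and \ref{thm:bounds}(1)
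give the stated value.
\end{example}

\end{document}
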